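\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{Polar foliations, submetries, and bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that closed Riemannian manifolds of a given dimension with bounded geometry and finite fundamental group carry only finitely many polar foliations, up to foliated diffeomorphism. This extends a theorem of Krannich, Lytchak, and Radeschi on isoparametric foliations to dimension five and to arbitrary codimension. We also prove their finiteness conjecture for non-collapsed manifold submetries, with almost isometric bi-Lipschitz maps in place of homeomorphisms.
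\end{abstract}

\maketitle

\section{Introduction}

A \emph{singular Riemannian foliation} $\fol$ of a complete Riemannian manifold $(M,g)$ is a partition into connected injectively immersed submanifolds, the \emph{leaves}, with two properties: every vector tangent to a leaf extends to a smooth vector field tangent to all leaves, and a geodesic normal to one leaf is normal to each leaf it meets. The foliation is \emph{closed} if its leaves are closed. It is \emph{polar} if each point on a leaf of maximal dimension lies in a \emph{section}, i.e.\ a complete totally geodesic immersed submanifold of complementary dimension that meets all leaves, always orthogonally. The components of the level sets of an isoparametric function form a polar foliation of codimension one (see \cite{Wan87}), and polar foliations are the usual counterpart of these isoparametric foliations in higher codimension (see e.g.\ \cite{Ter85,Tho91,Ale04,AT06}).

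Throughout, we fix a dimension $n$ and constants $\kappa,\nu,r>0$, and consider closed connected Riemannian manifolds with
\begin{equation}\label{eq:bounds}
\dim(M)=n,\quad |\sec(M,g)|<\kappa,\quad \vol(M,g)>\nu,\quad \diam(M,g)<r.
\end{equation}
Krannich, Lytchak, and Radeschi \cite[Theorem 1.1]{KLR25} studied isoparametric foliations of codimension one on such manifolds with finite fundamental group. They proved finiteness up to foliated diffeomorphism for $n\neq5$, and up to foliated homeomorphism for $n=5$. We remove the restrictions on both the dimension and the codimension.

\begin{theorem}\label{T:polar}
For every $n$, the polar foliations $(M,g,\fol)$ of arbitrary codimension with \eqref{eq:bounds} and $|\pi_1(M)|<\infty$ fall into finitely many foliated diffeomorphism types.
\end{theorem}

\subsection*{Manifold submetries}
A \emph{manifold submetry} is a map $P\colon M\to X$ to a metric space that sends balls onto balls of the same radius and whose fibers are $\mathcal C^{1,1}$-submanifolds. The fibers may have several components, of different dimensions. The projection to the leaf space of a closed singular Riemannian foliation is an example. Fix $\nu'>0$ and write $\cM$ for the class of manifold submetries with \eqref{eq:bounds} and $\vol(X)\ge\nu'$, where $\vol$ is the Hausdorff measure in dimension $\dim(X)$. It is conjectured in \cite{KLR25} that $\cM$ contains finitely many foliated homeomorphism types, and the methods of that work cover the case $\dim(X)=1$. We prove the full conjecture in a stronger form.

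\begin{theorem}\label{T:lip}
For each $\eps>0$, the class $\cM$ is a union of finitely many subclasses such that any two members $P\colon M\to X$ and $P'\colon M'\to X'$ of one subclass are related by $(1+\eps)$-bi-Lipschitz homeomorphisms $h\colon M\to M'$ and $\bar h\colon X\to X'$ with $P'\circ h=\bar h\circ P$.
\end{theorem}

For foliations, we determine when this finiteness holds smoothly. A singular Riemannian foliation induces a \emph{slice foliation} on each normal space to a leaf (see Section \ref{SS:srf}). Two foliated Euclidean spaces are \emph{congruent} if a linear isometry takes one to the other.

\begin{theorem}\label{T:smooth}
A class of closed singular Riemannian foliations in $\cM$ contains finitely many foliated diffeomorphism types if and only if the slice foliations of its members fall into finitely many congruence classes.
\end{theorem}

\begin{corollary}\label{C:smooth}
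The closed singular Riemannian foliations in $\cM$ each of whose slice foliations is polar or homogeneous fall into finitely many foliated diffeomorphism types. This includes all those of codimension at most two.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item Besides \cite{KLR25} and Cheeger's theorem \cite{Che70}, the closest earlier results concern Riemannian submersions \cite{Tap00,Kap07,LX17} and isometric group actions \cite{GK73,Har16}. That the spaces $X$ in Theorem \ref{T:lip} have finitely many homeomorphism types also follows from Perelman's stability theorem \cite{Kap07}, which we do not use.
\item Theorem \ref{T:polar} and Corollary \ref{C:smooth} use the classification of isoparametric submanifolds of Euclidean space, but only to know that the polar slice foliations of each dimension form a finite list. In codimension one this is obvious, so the case $n=5$ left open in \cite{KLR25} does not depend on the classification. Neither do Theorems \ref{T:lip} and \ref{T:smooth}.
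\end{enumerate}
\end{remark}

\subsection*{On the assumptions}
Theorem \ref{T:polar} fails without the geometric bounds, and also without the condition on $\pi_1(M)$, by the examples in \cite{KLR25}. The circle actions with weights $(1,k)$ on the round $3$-sphere give infinitely many foliated homeomorphism types. Thus neither polarity in Theorem \ref{T:polar} nor the bound on $\vol(X)$ in Theorem \ref{T:lip} can be omitted.

We do not know whether the condition in Theorem \ref{T:smooth} always holds. By taking suspensions, this is equivalent to asking whether a round sphere has only finitely many congruence classes of closed singular Riemannian foliations whose leaf spaces satisfy a given lower volume bound (cf.\ \cite[Question 1.16]{KL22}).

\subsection*{Sketch of proofs}
As in \cite{KLR25}, we start from a convergent sequence in $\cM$. Its blow-up limits are manifold submetries of Euclidean space whose bases have maximal volume growth. In Section \ref{S:limits} we show that all of these are cones. We deduce that strata converge to strata, and that near a stratum a submetry resembles its differential at all scales well below the distance to the lower strata.

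In Section \ref{S:lip} we construct $h$ one stratum at a time, keeping the Lipschitz constant of $h-\id$ small. The main point is that once such a map preserves the fibers in a stratum, its failure to preserve the nearby fibers is small compared with their distance to that stratum. This allows us to correct it on the next stratum.

For Theorem \ref{T:smooth} we make $h$ smooth and foliated near each stratum. Uniform estimates are only needed for the $1$-jet along the stratum, and no smoothing theory is involved, so dimension five plays no special role. Finally, we show that leaf spaces of polar foliations cannot collapse, by combining the focal point count of \cite{KLR25} with Crofton's formula in a section.

\section{Preliminaries}

\subsection{Manifold submetries}
Let $P\colon M\to X$ be a manifold submetry, where $M$ is smooth, complete, connected, and of bounded curvature. Write $L_p$ for the fiber through $p$, $H_p$ for its normal space at $p$, and
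\[D(p,q)=d_X(Pp,Pq)=d_M(p,L_q).\]
Vectors in $H_p$ are \emph{horizontal}, unions of fibers are \emph{saturated}, and functions constant on fibers are \emph{basic}. We use the following results of Kapovitch and Lytchak \cite{KL22}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $X$ is an Alexandrov space with the same lower curvature bound as $M$. At each $p$, the map $P$ has a differential $d_pP\colon T_pM\to T_{Pp}X$. It is a manifold submetry, commutes with dilations, has $T_pL_p$ as its fiber through $0$, and maps $H_p$ onto $T_{Pp}X$ (Sections 3, 5, and 12 loc.\,cit.).
\item\label{S2} A geodesic with initial velocity $v\in H_p$ is horizontal at all times, and a short initial segment projects to a minimizing geodesic of the same speed. If $q\in L_p$ and $w\in H_q$ satisfy $d_qP(w)=d_pP(v)$, then $P(\exp tv)=P(\exp tw)$ for all $t\geq 0$ (Theorems 1.1 and 1.9, Proposition 12.7).
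\item\label{S3} The set $X^j$ of points whose tangent cone splits off $\RR^j$ but not $\RR^{j+1}$ is a topological $j$-manifold. For $j=\dim(X)$ it is open and dense (Theorems 1.2 and 1.6).
\item\label{S4} If pointed manifolds with uniformly bounded curvature converge to a manifold of the same dimension, then submetries defined on them subconverge to a submetry, and fibers converge to fibers. If the dimension of the base does not drop, a limit of manifold submetries is a manifold submetry (Lemma 2.4, Corollary 12.6).
\end{enumerate}

By \ref{S1} and \ref{S2}, the projection of a horizontal geodesic starting at $p$ lifts to a horizontal geodesic starting at any given point of $L_p$. We set $\type(p)=j$ if $Pp\in X^j$. The set of points of type $j$ is denoted by $\Sigma_j$, and $\Sigma_{\le j}$ and $\Sigma_{<j}$ are defined accordingly.

\subsection{Models and convergence}
Fix $m\ge1$ and $\theta>0$. A \emph{model} is a manifold submetry $Q\colon V\to Y$ of an $n$-dimensional Euclidean vector space such that $\dim(Y)=m$ and $\vol B(y,R)\ge\theta R^m$ for all $y$ and $R$. We identify models that have the same fibers.

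A sequence of manifold submetries $P_i\colon M_i^n\to X_i^m$ is \emph{admissible} if $\sup|\sec(M_i)|\to0$ and, for some $R_i\to\infty$,
\begin{itemize}
\item all balls in $X_i$ of radius $R\le R_i$ have volume at least $\theta R^m$, and
\item we are given smooth charts $V\supset B(0,R_i)\hookrightarrow M_i$ in which the metrics converge in $\mathcal C^1_{\mathrm{loc}}$ to the Euclidean one.
\end{itemize}
In these charts, geodesics with convergent initial data converge in $\mathcal C^1$ to lines. We write $P_i\to Q$ if the sequence is admissible and $D_i\to D_Q$ locally uniformly on $V\times V$. By \ref{S4} and the continuity of volume \cite{BGP92}, every admissible sequence subconverges to a model.

For $x\in V$ and $s>0$, let $P_i[x,s]$ be $P_i$ rescaled by $1/s$, with the chart $v\mapsto x+sv$. Its distance function is $D_i(x+sv,x+sw)/s$. We let $P_i[x,0]=d_xP_i$, which is the limit as $s\to0$. If $x_i$ and $s_i\geq0$ are bounded, then $P_i[x_i,s_i]$ is again admissible. The differentials $d_{x_i}P_i$ are models for inner products that tend to the given one. After linear coordinate changes tending to the identity, we may treat them as models on $V$.

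\subsection{Slices and strata of foliations}\label{SS:srf}
Suppose that $P$ is the quotient map of a closed singular Riemannian foliation. The \emph{slice foliation} at $p$ consists of the components of the fibers of $d_pP|_{H_p}$. Let $K\le \mathrm O(H_p)$ be the group preserving each of these fibers. We need two results of Mendes and Radeschi \cite[Theorem A, Section 3]{MR19}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There is a principal $K$-bundle $\mathcal P\to L_p$ such that a tube around $L_p$ is foliated diffeomorphic to a disc bundle in $\mathcal P\times_KH_p$, with leaves $\mathcal P\times_KF$ for the fibers $F$ of $d_pP|_{H_p}$.
\item\label{F2} Consider the compact Lie group of isometries of the leaf space of the slice foliation that are induced by elements of $\mathrm O(H_p)$. The fibers of $d_pP|_{H_p}$ are the preimages of the orbits of a finite subgroup $\Gamma$ of this group.
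\end{enumerate}

Two vectors $v,w$ lie in one fiber of $d_pP$ if and only if $d(p+tv,L_{p+tw})=o(t)$ in a chart. Hence the derivative of a foliated diffeomorphism respects the fibers of the differentials.

\section{Non-collapsed limits of manifold submetries}\label{S:limits}

\subsection{Linear functions and horizontal vectors}
For a model $Q\colon V\to Y$, put
\[E(Q)=\{e\in V\mid \langle e,\cdot\rangle\text{ is basic}\},\qquad \tau(Q)=\dim E(Q).\]
Let $e\in E=E(Q)$ and $x'\in L_x$. The fiber $L_{x+e}$ has distance $|e|$ from $x'$ and lies in the hyperplane $x'+e+e^\perp$, so it contains $x'+e$. Thus $Q=\id_E\times Q|_{E^\perp}$. Conversely, a Euclidean coordinate of $Y$ pulls back to a $1$-Lipschitz function on $V$ that has slope one along a whole line, and such a function is affine. So $E$ corresponds to the maximal Euclidean factor of $Y$. In particular, $\type(p)=\tau(d_pP)$, and a model with $\tau(Q)=m$ is the orthogonal projection onto $E(Q)$.

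\begin{lemma}\label{L:gradient}
Let $P_i\to Q$, let $x\in V$, and let $e\in E(d_xQ)$ be a unit vector. Let $t>0$ be sufficiently small, or arbitrary if $e\in E(Q)$. If $a_i\to x-te$ and $x_i,y_i\to x$, then
\[D_i(y_i,a_i)-D_i(x_i,a_i)=\langle e,y_i-x_i\rangle+o(|y_i-x_i|).\]
Consequently, if $s_i\to0$ and $P_i[x_i,s_i]\to Q'$, then $E(d_xQ)\subset E(Q')$.
\end{lemma}

\begin{proof}
We first check that $a=x-te$ is the only point of $L_a$ nearest to $x$. For $e\in E(Q)$ this holds because $L_a\subset a+e^\perp$. In general $e$ is horizontal, and we take $t$ so small that $[x,x-2te]$ projects to a minimizing geodesic. Geodesics in $Y$ do not branch, so a nearest point $x-tw$ satisfies $d_xQ(-w)=d_xQ(-e)$. This gives $\langle w,e\rangle=1$, hence $w=e$.

It follows that shortest geodesics from the $P_i$-fiber of $a_i$ to points tending to $x$ converge to $[a,x]$. Thus the gradients of $D_i(\cdot,a_i)$, where they exist, converge to $e$ uniformly on any balls shrinking to $x$. This proves the formula. The formula gives $|\langle e,v-w\rangle|\le D_{Q'}(v,w)$, which is the last claim.
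\end{proof}

\begin{lemma}\label{L:horizontal}
Let $P_i\to Q$. If $v_i$ is horizontal for $P_i$ at $x_i$ and $(x_i,v_i)\to(x,v)$, then $v$ is horizontal for $Q$ at $x$.
\end{lemma}

\begin{proof}
Suppose first that $x$ has type $m$, so that $H_x=E(d_xQ)$. By Lemma \ref{L:gradient}, the differentials $d_{x_i}P_i$ converge to the orthogonal projection onto $H_x$. They preserve the norms of the $v_i$, so $v\in H_x$.

In general, pass to a subsequence along which $H_{x_i}$ converges to a subspace $H$. Each fiber can be reached from $x_i$ by a shortest geodesic, so $Q(x+H)=Y$. By \ref{S3}, the $w\in H$ for which $x+w$ has type $m$ form a nonempty open subset of $H$. For such $w$, the line $x+\RR w$ is a limit of horizontal geodesics. It is horizontal at $x+w$ by the first case, hence at $x$ by \ref{S2}. As these $w$ span $H$, we get $H\subset H_x$.
\end{proof}

\subsection{Models are cones}
For a model $Q$, let $A(Q)$ be the largest linear subspace whose translations preserve every fiber, and define the \emph{spine}
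\[S(Q)=\{z\in V\mid L_z=z+A(Q)\}.\]
The next result should be compared with Boltner's theorem \cite{Bol07} that equidistant foliations of Euclidean space have an affine leaf.

\begin{proposition}\label{P:cone}
Let $Q$ be a model, with associated spaces $A$, $E$, and $S$.
\begin{enumerate}
\item For each fiber $L$, the set $L\cap A^\perp$ is compact and its circumcenter lies in $S$.
\item $S$ is an affine subspace parallel to $A\oplus E$, and dilations about points of $S$ permute the fibers.
\item Points of $S$ have type $\tau(Q)$, and all other points have larger type.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_\infty$ be a limit of $Q[0,R_k]$ for some $R_k\to\infty$. Its base is the asymptotic cone of $Y$. Let $A_\infty\ni0$ be the fiber over the vertex. Given $x\notin A_\infty$, the ray from the vertex through $Q_\infty(x)$ lifts to a ray through $x$ that realizes the distance from $A_\infty$. So $x$ lies in an open half-space disjoint from $A_\infty$. Hence $A_\infty$ is convex, and being a closed submanifold without boundary, it is a linear subspace.

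A vector that is horizontal for $Q$ at $x$ is horizontal for $Q[0,R_k]$ at $x/R_k$, so it is orthogonal to $A_\infty$ by Lemma \ref{L:horizontal}. Therefore $t\mapsto Q(x+ta)$ has zero speed for all $x\in V$ and $a\in A_\infty$. This shows $A_\infty\subset A$, and the reverse inclusion is clear. If $L\cap A^\perp$ contained points $x_k\to\infty$, the choice $R_k=|x_k|$ would produce a unit vector in $A_\infty\cap A^\perp$. So $L\cap A^\perp$ is compact.

For $x\in A^\perp$, let $R(x)$ be the largest distance from $x$ to a point of $L\cap A^\perp$. A segment realizing it is normal to $L$, hence horizontal. Its lift at $x'\in L_x\cap A^\perp$ stays in $A^\perp$ and ends in $L$, so $R(x')\ge R(x)$. Thus $R$ is constant on $L_x\cap A^\perp$. The circumcenter $c$ is the unique minimum of $R$, so $L_c\cap A^\perp=\{c\}$. This proves (i).

Translations by $E$ preserve $S$. For $z,z'\in S\cap A^\perp$, the function $d(\cdot,L_z)^2-d(\cdot,L_{z'})^2$ is basic and affine, so $z-z'\in E$. The rays from $z\in S$ orthogonal to $A$ project to minimizing rays, and two such projections coincide if they meet at a positive time. This proves (ii).

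By (ii), the differential at a point of $S$ is a translate of $Q$. At $x\notin S$, the space $E(d_xQ)$ contains both $E$ and the gradient of the basic function $d(\cdot,S)$. This proves (iii).
\end{proof}

Call $Q$ \emph{centered} if $0\in S(Q)$. By Proposition \ref{P:cone}, this is equivalent to $D_Q$ being homogeneous, so differentials are centered. For centered models, we say that $Q'$ is \emph{subordinate} to $Q$ if $A(Q')\subset A(Q)$ and any two points of $A(Q)^\perp$ in a common fiber of $Q$ lie in a common fiber of $Q'$.

\begin{lemma}\label{L:gap}
Let $Q_i\to Q$, where the $Q_i$ are centered models.
\begin{enumerate}
\item $Q$ is centered, $A(Q_i)\to A(Q)$, and $E(Q_i)\to E(Q)$.
\item If the $Q_i$ are subordinate to $Q$, then $Q_i=Q$ for large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogeneity passes to the limit, the fibers through $0$ converge, and limits of vectors in $E(Q_i)$ lie in $E(Q)$. Conversely, let $e\in E(Q)$ be a unit vector and choose unit vectors $e_i\in A(Q_i)^\perp$ with $e_i\to e$. The $Q_i$-fiber of $e_i$ meets $A(Q_i)^\perp$ in a subset of the unit sphere. These sets converge to $\{e\}$, because $L_e\subset e+e^\perp$. Their circumcenters therefore tend to $e$, and they lie in $S(Q_i)\cap A(Q_i)^\perp=E(Q_i)$. This proves (i).

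In (ii), we have $A(Q_i)=A(Q)$ for large $i$ by (i), so each fiber of $Q_i$ is a union of fibers of $Q$. Fix a point $x$ of type $m$ for $Q$. We claim that there is a neighborhood $U$ of $x$ such that $Q_i$ and $Q$ have the same fibers through $U$ for large $i$. Otherwise, along a subsequence, there are $x_i\to x$ and $y_i$ with $D_{Q_i}(x_i,y_i)=0<D_Q(x_i,y_i)$. We may take $y_i$ nearest to $x_i$ within its $Q$-fiber. Then $y_i$ is bounded, so $|y_i-x_i|=D_Q(x_i,y_i)\to0$. The directions of $y_i-x_i$ are horizontal for $Q$, so by Lemma \ref{L:horizontal} they subconverge to some $e\in H_x=E(d_xQ)$. Lemma \ref{L:gradient} now provides a $Q_i$-basic function that separates $x_i$ from $y_i$, a contradiction.

Let $z,z'$ lie in one fiber of $Q_i$. Take a shortest segment from $z$ to $L_x$ and lift its $Q_i$-projection at $z'$. Reversed, the two segments are normal to $L_x$. For small times they lie in a common $Q_i$-fiber that meets $U$, hence in a common $Q$-fiber. By \ref{S2} for $Q$, we get $Q(z)=Q(z')$.
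\end{proof}

\subsection{Convergence of strata and of differentials}
Write $\|Q-Q'\|$ for the supremum of $|D_Q-D_{Q'}|$ over pairs of points in the unit ball of $V$. We use the same notation for members of admissible sequences.

\begin{proposition}\label{P:strata}
Let $P_i\to Q$ and let $x\in V$ have type $j$ for $Q$.
\begin{enumerate}
\item If $x_i\to x$, then $x_i$ has type at least $j$ for $P_i$ when $i$ is large.
\item There are $x_i\to x$ that have type $j$ for $P_i$ when $i$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Every limit of the $d_{x_i}P_i$ has $\tau\ge j$ by Lemma \ref{L:gradient}, so (i) follows from Lemma \ref{L:gap}(i).

For (ii), note that there is $\delta>0$ such that $\|Q'-Q''\|\ge2\delta$ whenever $Q'$ is a centered model with $\tau\le j$ and $Q''$ is a model with $\tau>j$. Indeed, both classes are compact, the first by Lemma \ref{L:gap}(i), and $\|Q'-Q''\|=0$ would imply $E(Q'')\subset E(Q')$ by homogeneity.

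Suppose that (ii) fails. By (i), there is then a closed ball $B$ about $x$ on which, along a subsequence, all points have type $>j$ for $P_i$. Let $\Omega_i$ be the set of $(z,s)\in B\times(0,1]$ such that $P_i[z,s]$ has distance at least $\delta$ from all models with $\tau>j$.

For large $i$, the set $\Omega_i$ is compact. To see this, fix $i$ and let $(z_k,s_k)\to(z,0)$. Apply Lemma \ref{L:gradient} to $P_i[z,t_k]\to d_zP_i$, where $t_k\to0$ slowly. It shows that $P_i[z_k,s_k]$ subconverges to a model with $\tau\geq\type(z)>j$ for the inner product at $z$. For large $i$ this inner product is so close to the given one that the limit is within $\delta/2$ of a model on $V$ with $\tau>j$. So $(z_k,s_k)\notin\Omega_i$ for large $k$.

Choose positive $s_i\to0$ so slowly that $P_i[x,s_i]\to d_xQ$. Then $(x,s_i)\in\Omega_i$ for large $i$. Let $(z_i,t_i)$ minimize the function $s+\sqrt{s_i}\,|z-x|$ on $\Omega_i$. Then $t_i\to0$ and $z_i\to x$, and $P_i[z_i,t_i]$ subconverges to a model $Q'$ with $\tau(Q')\le j$. Pick $w\in S(Q')$. The model $Q'[w,\frac12]$ is centered, so $(z_i+t_iw,t_i/2)\in\Omega_i$ for large $i$. This contradicts minimality as soon as $\sqrt{s_i}\,|w|<\frac12$.
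\end{proof}

Applied to the blow-ups of a single submetry, part (i) also shows that the sets $\Sigma_{\le j}$ are closed.

\begin{proposition}\label{P:scales}
Let $P_i\to Q$ with $Q$ centered, and let $x_i\to0$ be points of type $\tau(Q)$. Then $P_i[x_i,s_i]\to Q$ for every bounded sequence $s_i\ge0$.
\end{proposition}

\begin{proof}
It suffices to treat $s_i\le 1$ and subsequences along which $d_{x_i}P_i$ converges to some $Q'$. We claim that each limit $Q''$ of a subsequence of $P_i[x_i,s_i]$, for any $s_i\in[0,1]$, is centered and subordinate to $Q'$.

We have $\tau(Q'')\ge\tau(Q)$. This follows from Lemma \ref{L:gradient} if $s_i\to0$, and otherwise $Q''=Q$. On the other hand, the origin has type at most $\tau(Q)$ for $Q''$ by Proposition \ref{P:strata}(i). So $Q''$ is centered by Proposition \ref{P:cone}(iii). Since $H_{x_i}\to A(Q')^\perp$, Lemma \ref{L:horizontal} gives $A(Q'')\subset A(Q')$. Vectors $v,w\in A(Q')^\perp$ in one fiber of $Q'$ are limits of vectors $v_i,w_i\in H_{x_i}$ in one fiber of $d_{x_i}P_i$. By \ref{S2}, $\exp(s_iv_i)$ and $\exp(s_iw_i)$ lie in one fiber of $P_i$, so $Q''(v)=Q''(w)$. This proves the claim.

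By Lemma \ref{L:gap}(ii), there is $\delta>0$ such that $Q'$ is the only centered model subordinate to $Q'$ within distance $\delta$ of $Q'$. The continuous function $s\mapsto\|P_i[x_i,s]-Q'\|$ on $[0,1]$ is small at $s=0$, and by the claim it omits the value $\delta$ for large $i$. So it stays below $\delta$, and all limits $Q''$ equal $Q'$. Taking $s_i=1$ gives $Q'=Q$.
\end{proof}

\section{Proof of bi-Lipschitz finiteness}\label{S:lip}

To prove Theorem \ref{T:lip}, it is enough to show that every sequence in $\cM$ contains two members related by $\sqrt{1+\eps}$-bi-Lipschitz maps, since a maximal family of pairwise unrelated members is then finite. By Cheeger--Gromov compactness \cite[Theorem 4.4]{Pet87}, we may assume that the sequence has the form $P_i\colon(M,g_i)\to X_i$ for a fixed smooth manifold $M$, with $g_i\to g$ in $\mathcal C^1$. We may also assume that $m=\dim(X_i)$ is constant and that the $D_i$ converge uniformly. The case $m=0$ is trivial. For $m\geq1$, the Bishop--Gromov inequality gives $\theta>0$ with $\vol B(y,R)\ge\theta R^m$ for all $y\in X_i$ and $R\le r$. We compare $P_i$ with $P_i'=P_{i+1}$.

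\subsection{Conventions and the inductive statement}
From now on we suppress $i$. All objects are sequences, primed objects belong to $P'$, and $o$ and $O$ refer to $i\to\infty$, uniformly in all points involved. To verify such a uniform estimate, it suffices to consider arbitrary sequences of points and to pass to subsequences, which we do without comment.

Embed $M$ smoothly in some $\RR^\ell$, with norm $|\cdot|$. Near points $p\to p_\infty$, we use as a chart the orthogonal projection to $V=T_{p_\infty}M$, with the inner product $g$. Chords between points tending to $p_\infty$ agree with their projections up to a relative error $o(1)$, so we do not distinguish the two. For $s\to0$, the sequences $P[p,s]$ and $P'[p,s]$ are admissible.

A map $f\colon Z\to M$ on a subset $Z\subset M$ is \emph{near the identity} if both the supremum norm and the Lipschitz constant of $f-\id$ are $o(1)$. If $Z=M$, then for large $i$ such a map is a $(1+o(1))$-bi-Lipschitz homeomorphism $(M,g_i)\to(M,g_i')$, by invariance of domain. If it is smooth, it is a diffeomorphism.

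Choose positive $\lambda\to0$ with $\sup|D-D'|=o(\lambda)$, and consider the basic $1$-Lipschitz functions
\[\rho_j=\min\{\lambda,\,d(\cdot,\Sigma_{\le j})\},\qquad\text{so that }\rho_{-1}=\lambda\text{ and }\rho_m=0.\]

\begin{proposition}\label{P:induction}
For each $j\in\{-1,\dots,m\}$ there is a map $h\colon M\to M$ near the identity such that, for all $p,q\in M$,
\begin{equation}\tag{$*_j$}
|D'(hp,hq)-D(p,q)|\le o(1)\cdot\big(D(p,q)+\rho_j(p)\big).
\end{equation}
\end{proposition}

For $j=m$, this says that $h$ maps fibers onto fibers and induces a $(1+o(1))$-bi-Lipschitz homeomorphism $X\to X'$. So it implies Theorem \ref{T:lip}.

For $j=-1$ we take $h=\id$. For the rest of this section, let $j\geq0$ and let $h$ be near the identity and satisfy $(*_{j-1})$. Write $\eta>0$ for the factor $o(1)$ in that estimate, and put
\[\rho=\rho_{j-1},\qquad \sigma=\eta^{1/2}\rho,\qquad\hat\sigma=\eta^{1/4}\rho.\]
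These functions descend to $X$, and $\sigma$ is $o(1)$-Lipschitz.

\subsection{The local picture along a stratum}

\begin{lemma}\label{L:local}
Let $p\in\Sigma_j$ with $d_pP\to Q$, and let $t$ satisfy $\eta\rho(p)=o(t)$ and $t=o(\rho(p))$. Write $A=A(Q)$, $E=E(Q)$, and $\pi_E$ for the orthogonal projection $V\to E$.
\begin{enumerate}
\item Both $P[p,t]$ and $P'[hp,t]$ converge to $Q$. No point of $\Sigma'_{<j}$ lies within $O(t)$ of $hp$, and $d(hp,\Sigma_j')=o(t)$.
\item If $q\in\Sigma_j$ is within $O(t)$ of $p$ and $0\le s=O(t)$, then $P[q,s]\to Q$. In particular, $T_qL_q\to A$.
\item If $q,\tilde q\in\Sigma_j$ are within $O(t)$ of $p$, then $\Delta=\tilde q-q$ satisfies
\[d(\Delta,A\oplus E)=o(|\Delta|),\qquad D(q,\tilde q)=|\pi_E\Delta|_g+o(|\Delta|).\]
\end{enumerate}
Parts (ii) and (iii) also hold for $P'$ and points of $\Sigma'_j$ within $O(t)$ of $hp$.
\end{lemma}

\begin{proof}
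Let $Q'$ be a limit of $P[p,t]$. Since $t=o(d(p,\Sigma_{<j}))$, Proposition \ref{P:strata} shows that $Q'$ has no point of type $<j$ and that the origin has type at most $j$. So $Q'$ is centered with $\tau(Q')=j$, and $Q'=Q$ by Proposition \ref{P:scales}. For bounded $v$ we have $h(p+tv)=hp+tv+o(t)$, so $(*_{j-1})$ gives $P'[hp,t]\to Q$. The rest of (i) follows from Proposition \ref{P:strata}.

In (ii), the points $(q-p)/t$ subconverge to a point of $S(Q)=A\oplus E$ by Proposition \ref{P:strata}(i). So $P[q,t]\to Q$, and Proposition \ref{P:scales} applies. For (iii), use (ii) with $s=|\Delta|$. The vectors $\Delta/s$ again subconverge to a point of $A\oplus E$, and on this space $D_Q(0,\cdot)=|\pi_E(\cdot)|_g$. The same arguments apply to $P'$.
\end{proof}

The next lemma reduces the inductive step to a construction on $\Sigma_j$ alone.

\begin{lemma}\label{L:improve}
Suppose in addition that $h$ maps each fiber in $\Sigma_j$ into a fiber in $\Sigma_j'$. Then $h$ satisfies $(*_j)$. Moreover, let $v,w$ be bounded tangent vectors of $M$ at points $p_0,q_0$ of one fiber in $\Sigma_j$, and let $v'=v+o(1)$ and $w'=w+o(1)$ be tangent vectors at $hp_0$ and $hq_0$. Then
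\begin{equation}\label{eq:cones}
d\big(dP(v),dP(w)\big)=d\big(dP'(v'),dP'(w')\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be as in Lemma \ref{L:local} for the point $p_0$. Put $\Theta(s)=D(\exp sv,\exp sw)/s$ for $s>0$, let $\Theta(0)$ be the left side of \eqref{eq:cones}, and define $\Theta'$ likewise.

We claim that $\Theta(s)=\Theta(0)+o(1)$ for $0\le s\le t$. By Lemma \ref{L:local}(ii) at $q_0$, replacing $w$ by its horizontal part changes $\Theta$ by $o(1)$. By \ref{S2}, we can then replace $w$ by a horizontal vector at $p_0$ without changing $\Theta$ at all. Now the claim is Lemma \ref{L:local}(ii) at $p_0$. The same argument applies to $\Theta'$, since $hp_0$ and $hq_0$ lie in one fiber in $\Sigma'_j$. As $h(\exp tv)=\exp'(tv')+o(t)$, and similarly for $w$, the estimate $(*_{j-1})$ gives $\Theta(t)=\Theta'(t)+o(1)$. Therefore
\begin{equation}\label{eq:theta}
\Theta(s)=\Theta'(s)+o(1)\qquad\text{for }0\le s\le t,
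\end{equation}
which contains \eqref{eq:cones}.

Suppose that $(*_j)$ fails. Then there are a constant $c>0$ and points $p,q$ with
\[|D'(hp,hq)-D(p,q)|>cs,\qquad\text{where } s=D(p,q)+\rho_j(p).\]
By $(*_{j-1})$, we have $\rho(p)>0$ and $s=o(\rho(p))$. So a point $p_0$ of $\Sigma_{\le j}$ nearest to $p$ lies in $\Sigma_j$, and both $p$ and $q$ are within distance $s$ of $L_{p_0}$. The assumption on $h$ rules out $s=0$. Write $p=\exp(sv)$ and $q=\exp(sw)$ with bounded vectors $v,w$ based on $L_{p_0}$. Then $hp=\exp'(sv')+o(s)$ and $hq=\exp'(sw')+o(s)$. Since $s=o(\rho(p_0))$, we can choose $t\ge s$, and \eqref{eq:theta} gives a contradiction.
\end{proof}

\subsection{Coordinates and lifts}
We use distance coordinates on the strata, in the manner of \cite{BGP92}. For $y\in X^j$, choose $p\in P^{-1}(y)$ and an orthonormal basis $e_1,\dots,e_j$ of $E(d_pP)$. Put $a_k=\exp_p(-\hat\sigma(y)e_k)$ and define basic maps to $\RR^j$ by
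\[\xi_y=\big(D(\cdot,a_k)-D(p,a_k)\big)_k,\qquad \xi'_y=\big(D'(\cdot,ha_k)-D'(hp,ha_k)\big)_k.\]
We also regard them as maps on $X$ and $X'$, and abbreviate $\sigma=\sigma(y)$.

Let $\tilde p$ be any point of $P^{-1}(y)$, with associated spaces $A$ and $E$ as in Lemma \ref{L:local}. For a suitable isometry $E\cong\RR^j$, we claim that
\begin{equation}\label{eq:xi}
\xi_y(\tilde q)-\xi_y(q)=\pi_E(\tilde q-q)+o(|\tilde q-q|)
\end{equation}
for $q,\tilde q$ within $O(\sigma)$ of $\tilde p$, and that the same formula holds for $\xi_y'$ within $O(\sigma)$ of $h\tilde p$. Indeed, there is an orthonormal basis $(\tilde e_k)$ of $E(d_{\tilde p}P)$ with $dP(-\tilde e_k)=dP(-e_k)$. By Lemma \ref{L:gap}(i) it subconverges to an orthonormal basis of $E$. The point $\tilde a_k=\exp(-\hat\sigma(y)\tilde e_k)$ lies in $L_{a_k}$ by \ref{S2}, and $D'(h\tilde a_k,ha_k)=o(\sigma)$ by $(*_{j-1})$. Both formulas now follow from Lemma \ref{L:gradient} and Lemma \ref{L:local}(i) at the scale $t=\hat\sigma(y)$.

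Since $D'(h\tilde p,hp)=o(\sigma)$, it follows that
\begin{equation}\label{eq:xiclose}
\xi'_y(hq)=\xi_y(q)+o(\sigma)\qquad\text{whenever }d(Pq,y)=O(\sigma).
\end{equation}

\begin{lemma}\label{L:chart}
On $X'^j\cap\bar B(P'hp,10\sigma)$, the map $\xi_y'$ is a $(1+o(1))$-bi-Lipschitz embedding whose image contains $B(0,5\sigma)\subset\RR^j$.
\end{lemma}

\begin{proof}
Lift two points of this set to points within $O(\sigma)$ of $hp$ that realize their distance. Comparing \eqref{eq:xi} with Lemma \ref{L:local}(iii) gives the bi-Lipschitz bound. By Lemma \ref{L:local}(i), the set is compact and contains a point within $o(\sigma)$ of $P'hp$. The claim on the image follows from \ref{S3} and invariance of domain.
\end{proof}

For $q\in\Sigma_j$, consider the orthogonal projection of $\RR^\ell$ onto $T_qL_q$. By Lemma \ref{L:local}(ii), it varies by $o(1)$ on $\Sigma_j\cap B(q,O(\sigma(q)))$. Average these projections using a smooth partition of unity with bounded multiplicity, supports of diameter $O(\sigma)$, and gradients $O(1/\sigma)$. Then pass to the nearest orthogonal projection. This gives orthogonal projections $\Pi_q$ within $o(1)$ of the original ones, with
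\begin{equation}\label{eq:Pi}
|\Pi_q-\Pi_{\tilde q}|=O\big(|q-\tilde q|/\sigma(q)\big)\qquad\text{for }q,\tilde q\in\Sigma_j.
\end{equation}

Now let $Z\subset X^j$, and let $\bar\varphi\colon Z\to X'^j$ be a map with
\begin{equation}\label{eq:close}
d\big(\bar\varphi(Pq),P'hq\big)=o(\sigma(q))\qquad\text{for }q\in P^{-1}(Z).
\end{equation}
We define its \emph{lift} $\varphi\colon P^{-1}(Z)\to\Sigma'_j$ by the conditions
\begin{equation}\label{eq:lift}
P'(\varphi q)=\bar\varphi(Pq),\qquad \Pi_q(\varphi q-hq)=0,\qquad|\varphi q-hq|\le\sigma(q).
\end{equation}
To see that this is well defined, consider the part of the fiber over $\bar\varphi(Pq)$ in the closed ball of radius $\sigma(q)$ about $hq$. By Lemma \ref{L:local} at $q$, it has dimension $\dim (A)$ and its chords make an angle $o(1)$ with $A$. So $z\mapsto\Pi_q(z-hq)$ is a $(1+o(1))$-bi-Lipschitz embedding of it into the image of $\Pi_q$, which has the same dimension. By \eqref{eq:close} and invariance of domain, this map has exactly one zero, and
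\begin{equation}\label{eq:liftclose}
|\varphi q-hq|=o(\sigma(q)).
\end{equation}
In particular, to check that $\varphi$ is near the identity, it suffices to consider pairs with $d(q,\tilde q)\le\sigma(q)$.

\begin{lemma}\label{L:lift}
Let $y\in X^j$ and $Z_y=Z\cap B(y,3\sigma(y))$. The lift $\varphi$ is near the identity on $P^{-1}(Z_y)$ if and only if $u_y=\xi'_y\circ\bar\varphi-\xi_y$ is $o(1)$-Lipschitz on $Z_y$.
\end{lemma}

\begin{proof}
Let $q,\tilde q\in P^{-1}(Z_y)$ be within $O(\sigma)$ of each other. Use Lemma \ref{L:local} at a point of $P^{-1}(y)$ nearest to $q$, and put $\Delta=\tilde q-q$ and $\Delta'=\varphi\tilde q-\varphi q$. From \eqref{eq:Pi}, \eqref{eq:lift}, \eqref{eq:liftclose}, and \eqref{eq:xi} we obtain
\begin{align*}
\Pi_q(\Delta'-\Delta)&=(\Pi_q-\Pi_{\tilde q})(\varphi\tilde q-h\tilde q)+o(|\Delta|)=o(|\Delta|),\\
\pi_E(\Delta'-\Delta)&=u_y(P\tilde q)-u_y(Pq)+o(|\Delta|+|\Delta'|).
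\end{align*}
By Lemma \ref{L:local}(iii), the vector $\Delta'-\Delta$ lies within $o(|\Delta|+|\Delta'|)$ of $A\oplus E$. On this space $(\Pi_q,\pi_E)$ is uniformly injective, because $\Pi_q$ tends to a projection onto $A$. So if $u_y$ is $o(1)$-Lipschitz, then $\Delta'-\Delta=o(|\Delta|)$. For the converse, apply the second equation to lifts $q,\tilde q$ that realize the distance between two given points of $Z_y$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{L:extend}
Let $Z_0\subset X^j$, possibly empty. Suppose that $\bar\varphi\colon Z_0\to X'^j$ satisfies \eqref{eq:close} and that its lift is near the identity. Then $\bar\varphi$ extends to $X^j$ with the same two properties.
\end{lemma}

\begin{proof}
Choose a maximal family of points $y_\alpha\in X^j$ with $d(y_\alpha,y_\beta)\ge\min\{\sigma(y_\alpha),\sigma(y_\beta)\}$ for $\alpha\neq\beta$. The balls $B_\alpha=X^j\cap B(y_\alpha,\sigma(y_\alpha))$ cover $X^j$. Since $\sigma$ is $o(1)$-Lipschitz, the Bishop--Gromov inequality bounds the number of balls $10B_\beta$ meeting a given $10B_\alpha$. So we can color the indices, with a number of colors independent of $i$, such that the balls $10B_\alpha$ of one color are disjoint. Let $Z_k$ be the union of $Z_0$ and the $B_\alpha$ of the first $k$ colors. It suffices to extend from $Z_{k-1}$ to $Z_k$.

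Let $\alpha$ have color $k$ and write $y=y_\alpha$. On $Z_{k-1}\cap3B_\alpha$, the map $u_y$ has size $o(\sigma)$ by \eqref{eq:xiclose} and \eqref{eq:close}, and it is $o(1)$-Lipschitz by Lemma \ref{L:lift}. By McShane's extension theorem and truncation, it extends to $3B_\alpha$ with both properties. Using Lemma \ref{L:chart}, set
\[\bar\varphi=(\xi'_y)^{-1}\circ(\xi_y+u_y)\quad\text{on }B_\alpha.\]
This agrees with the given map on $Z_{k-1}\cap B_\alpha$.

For $q$ over $B_\alpha$, Lemma \ref{L:local}(i) gives a point $z\in X'^j$ within $o(\sigma)$ of $P'hq$. By \eqref{eq:xiclose} we have $\xi'_y(z)=\xi'_y(\bar\varphi(Pq))+o(\sigma)$, so \eqref{eq:close} holds by Lemma \ref{L:chart}. Two points $q,\tilde q$ over $Z_k$ with $d(q,\tilde q)\le\sigma(q)$ lie either both over $Z_{k-1}$ or both over one ball $3B_\alpha$ of color $k$. So the new lift is near the identity by Lemma \ref{L:lift}.
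\end{proof}

\begin{proof}[Proof of Proposition \ref{P:induction}]
Apply Lemma \ref{L:extend} with $Z_0=\emptyset$. Let $f\colon\Sigma_{\le j}\to M$ equal the lift $\varphi$ on $\Sigma_j$ and $h$ on $\Sigma_{<j}$. It is near the identity, by \eqref{eq:liftclose} and because $\sigma\le d(\cdot,\Sigma_{<j})$. Extend $f-h$ to an $o(1)$-Lipschitz map $M\to\RR^\ell$ of size $o(\lambda)$, add $h$, and compose with the nearest-point retraction onto $M$. The result is an extension $\tilde h\colon M\to M$ of $f$ that is near the identity.

The difference $\tilde h-h$ is $o(1)$-Lipschitz, has size $o(\lambda)$, and vanishes on $\Sigma_{<j}$. Hence $|\tilde h-h|=o(\rho)$, and $\tilde h$ still satisfies $(*_{j-1})$. By Lemma \ref{L:improve}, applied to $\tilde h$, it satisfies $(*_j)$.
\end{proof}

\section{Proof of the criterion for smooth finiteness}

In this section we prove Theorem \ref{T:smooth}. We begin by describing the strata of a closed singular Riemannian foliation.

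For $p\in\Sigma_j$, write $H_p=E\oplus W$ with $E=E(d_pP)$. The group $K$ acts trivially on $E$, so the local model in \ref{F1} is $E\times(\mathcal P\times_KW)$. Foliated diffeomorphisms preserve types, so $\Sigma_j$ corresponds to $E\times L_p$ by Proposition \ref{P:cone}(iii). Thus $P\colon\Sigma_j\to X^j$ is a smooth submersion of smooth manifolds.

Let $N\to\Sigma_j$ be the normal bundle. We partition it into \emph{leaves}: two vectors lie in one leaf if they are based on one leaf of $M$ and have the same image under $dP$. By \ref{S2} and the lifting of horizontal geodesics, $\exp$ maps leaves of $N$ onto leaves of $M$. Equivalently, two vectors lie in one leaf if, modulo $T\Sigma_j$, they are the initial velocities of two smooth curves with the same projection to $X$. This description is invariant under foliated diffeomorphisms, so the local model gives the following.

\begin{enumerate}[label=(F3)]
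\item\label{F3} Over the preimage of a neighborhood $U$ of $Pp$ in $X^j$, the bundle $N$ has smooth local trivializations with fiber $W$ and transition maps in $K$. They identify its leaf space with the product of $U$ and the leaf space of $W$. In particular, for $q\in L_p$ there is a linear isometry $N_p\to N_q$ that preserves each leaf of $N$.
\end{enumerate}

Here the leaves of $W=N_p$ are its intersections with the leaves of $N$. We call a map \emph{foliated} if it maps each leaf onto a leaf. The foliated linear automorphisms of $W$ form a closed subgroup $G\le\mathrm{GL}(W)$, and $K$ is the kernel of its action on the leaf space.

\subsection{Sufficiency}
Assume that only finitely many slice foliations occur up to congruence. The order of the group $\Gamma$ in \ref{F2} is the ratio between the volumes of the unit balls in the leaf space of the slice foliation and in $T_{Pp}X$. So it is bounded in terms of $m$ and $\theta$. A compact Lie group has finitely many conjugacy classes of subgroups of bounded order. Hence the partitioned spaces $N_p$, and with them the pairs $(G,K)$, belong to a finite list up to congruence.

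It suffices to show that, for a sequence of such foliations, the map $h$ in Proposition \ref{P:induction} can be chosen \emph{smooth, and foliated on a saturated neighborhood of $\Sigma_{\le j}$}. For $j=-1$ the identity will do. Suppose that $h$ has these properties for $j-1$, with neighborhood $U$. Choose open saturated sets $\Sigma_{<j}\subset U_2\Subset U_1\Subset U$.

\medskip\noindent\emph{Step 1: the stratum.}
Apply Lemma \ref{L:extend} to the map induced by $h$ on $Z_0=P(U\cap\Sigma_j)$, whose lift is $h$. This gives a locally Lipschitz map $\bar\varphi$ on $X^j$. By the implicit function theorem applied to \eqref{eq:lift}, its lift has the form $\varphi(q)=\Psi(q,\bar\varphi(Pq))$ with $\Psi$ smooth. Thus $d\varphi$ depends continuously on the $1$-jet of $\bar\varphi$, and affinely on $d\bar\varphi$.

For fixed $i$, mollify $\bar\varphi$ over the compact set $X^j\setminus P(U_1)$, leaving it unchanged near the closure of $P(U_1)$. The derivatives of a fine mollification are arbitrarily close to convex combinations of nearby derivatives of $\bar\varphi$. So $\varphi$ changes arbitrarily little, and $\sup|d\varphi-\id|$ increases arbitrarily little. We may therefore assume that $\varphi$ is smooth, near the identity, and equal to $h$ on $U_1\cap\Sigma_j$. It embeds each leaf into a connected leaf of the same dimension, so it is foliated. By the proof of Proposition \ref{P:induction}, the estimate \eqref{eq:cones} holds with $\varphi$ in place of $h$.

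\medskip\noindent\emph{Step 2: the normal bundle.}
We construct a smooth foliated bundle map $\Phi\colon N\to N'$ over $\varphi$ with $|\Phi v-v|=o(|v|)$, which over $U_2$ is the normal component of $dh$.

For $q\in\Sigma_j$, the differentials $d_qP$ and $d_{\varphi q}P'$ converge to the same model by Lemma \ref{L:local}. Identify $N_q$ and $N'_{\varphi q}$ with $(A\oplus E)^\perp$ by isometries of the form $\id+o(1)$. Their partitions then have the same limit, and they lie in a finite union of orbits of the compact group $\mathrm O((A\oplus E)^\perp)$. So they differ by an orthogonal map that tends to the identity. This gives foliated isomorphisms $\Phi_q\colon N_q\to N'_{\varphi q}$ of the form $\id+o(1)$.

Next we make these compatible along each leaf $L$. Fix $q\in L$. For $\tilde q\in L$, choose isometries $T\colon N_q\to N_{\tilde q}$ and $T'\colon N'_{\varphi q}\to N'_{\varphi\tilde q}$ as in \ref{F3}, and consider the foliated automorphism
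\[C=\Phi_{\tilde q}^{-1}T'\Phi_qT^{-1}\]
of $N_{\tilde q}$. By \eqref{eq:cones}, it moves each unit vector to within $o(1)$ of its own leaf. After identifying $N_{\tilde q}$ with a member of the finite list, every limit of $C$ thus lies in $K$. So $C=C_1k$ with $k\in K$ and $C_1=\id+o(1)$. Replace $\Phi_{\tilde q}$ by $\Phi_{\tilde q}C_1=T'\Phi_qT^{-1}k^{-1}$. Now all $\Phi_{\tilde q}$ with $\tilde q\in L$ induce the same map of leaf spaces.

To obtain smoothness, we use the center of mass in Lie groups (see \cite{GK73} and \cite[Chapter 8]{BK81}). Given foliated isomorphisms $\Phi^\alpha=\id+o(1)$ from $N_q$ to $N'_{\varphi q}$ and weights $\mu_\alpha\ge0$ with sum one, their center is the unique nearby solution $\Phi$ of
\[\textstyle\sum_\alpha\mu_\alpha\log(\Phi^{-1}\Phi^\alpha)=0.\]
It depends smoothly on the data and has the form $\id+o(1)$. The equation has locally unique solutions in each of $\mathrm{GL}(W)$, $G$, and $G/K$, and it is preserved by homomorphisms. Hence $\Phi$ is foliated, and its map of leaf spaces depends only on the weights and on the maps induced by the $\Phi^\alpha$. These statements hold uniformly, as only finitely many pairs $(G,K)$ occur.

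For $y\in X^j$, extend each $\Phi_q$ with $Pq=y$ to a small neighborhood of $q$ in $\Sigma_j$, as a constant in the trivializations \ref{F3}. All these extensions induce the same map of leaf spaces. Averaging them with a partition of unity gives a smooth foliated bundle map over the preimage of a neighborhood of $y$. Finally, average these bundle maps, together with the normal component of $dh$ over $U_1$, using a partition of unity on $X^j$ that gives the latter full weight over $U_2$. The weights are basic, so the resulting map $\Phi$ is foliated.

\medskip\noindent\emph{Step 3: a neighborhood of the stratum.}
We interpolate between $h$ and $\Phi$ by dilations, as in Molino's linearization \cite{Mol88}. Let $\chi\colon\Sigma_j\to[0,1]$ be smooth and basic, equal to $1$ near $\Sigma_{<j}$, and zero outside a compact subset of $U_2$. For short $v\in N_q$, put
\[\psi(\exp v)=\begin{cases}\exp'\big(\chi(q)^{-1}(\exp')^{-1}h(\exp\chi(q)v)\big)&\text{if }\chi(q)>0,\\ \exp'(\Phi v)&\text{if }\chi(q)=0,\end{cases}\]
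where $\exp$ and $\exp'$ are the normal exponential maps of $\Sigma_j$ and $\Sigma_j'$. This is smooth by Hadamard's lemma, since $\Phi$ is the normal component of $dh$ over $U_2$. It equals $h$ where $\chi=1$, and the rest of $\Sigma_j$ is relatively compact in $\Sigma_j$. So, together with $h$, it defines a smooth map $\psi$ on a saturated neighborhood of $\Sigma_{\le j}$. This map is foliated, because $\chi$ is basic and $h$, $\Phi$, the dilations, and the exponential maps are foliated.

Along $\Sigma_j$, the derivative of $\psi$ is $d\varphi$ on $T\Sigma_j$ and $\chi\,dh+(1-\chi)\Phi$ on $N$. So $d\psi=\id+o(1)$ at all points of $\Sigma_{\le j}$. As in Section \ref{S:lip}, the restriction of $\psi$ to $\Sigma_{\le j}$ is near the identity. For fixed $i$, pairs of points in shrinking neighborhoods of the compact set $\Sigma_{\le j}$ subconverge either to two distinct points of it or to a single one. These two bounds therefore show that $\psi$ is near the identity, and within $o(\lambda)$ of $h$, on a small enough neighborhood of $\Sigma_{\le j}$.

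Extend $\psi$ from there to $M$ as in the proof of Proposition \ref{P:induction}, and mollify away from $\Sigma_{\le j}$. The resulting smooth map is near the identity, is foliated near $\Sigma_{\le j}$, and satisfies $(*_{j-1})$. By Lemma \ref{L:improve} it satisfies $(*_j)$. This completes the induction.

\subsection{Necessity}
The derivative of a foliated diffeomorphism induces foliated linear isomorphisms $T$ between slice foliations. We show that slice foliations related by such a $T$ are congruent, using the Jordan algebra of basic quadratic forms from \cite{MR20}.

Let $J$ be the space of symmetric endomorphisms $C$ for which $\langle Cx,x\rangle$ is basic. It contains $\id$ and $T^*T$. The gradient of a smooth basic function is horizontal and has constant projection along each leaf. By \ref{S2}, the map $\id+C$ therefore sends leaves into leaves for all $C\in J$, and hence so does every element of $J$. Thus $|Cx|^2$ is basic, i.e.\ $C^2\in J$. By polarization, $J$ contains all polynomials in $T^*T$, in particular $(T^*T)^{\pm1/2}$. So $T(T^*T)^{-1/2}$ is a congruence.

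It remains to see that a single closed foliation of a closed manifold has finitely many congruence classes of slice foliations. By \ref{F1}, each slice foliation near $L_p$ is congruent either to the one at $p$ or to the product of a line with a slice foliation of the unit sphere in $H_p$. The claim follows by compactness and induction on the dimension. This finishes the proof of Theorem \ref{T:smooth}.\qed

\section{Polar foliations}

\begin{proof}[Proof of Corollary \ref{C:smooth}]
We check the condition in Theorem \ref{T:smooth}. A polar slice foliation is a product of a foliation by points and irreducible isoparametric foliations \cite{Ter85,Ale04}. A factor of codimension one consists of concentric spheres. A factor of codimension two is homogeneous or comes from a Clifford system \cite{FKM81}, by the classification of isoparametric hypersurfaces in spheres (see \cite{DN85,CCJ07,Miy13,Chi20} and the references there). The other factors are homogeneous \cite{Tho91}, and the homogeneous ones come from isotropy representations of symmetric spaces \cite{Dad85}. In each dimension this leaves finitely many congruence classes. Slice foliations of codimension at most two are polar, being cones over foliations of spheres of codimension at most one.

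Now consider a sequence of homogeneous slice foliations, given by closed connected groups $G_i\le\mathrm O(k)$ with quotients of dimension $m$. A subsequence converges in the Hausdorff sense to a closed subgroup $G_\infty$, and $\dim(\RR^k/G_\infty)=m$ by the volume bound. For large $i$, the group $G_i$ is conjugate to a subgroup of the identity component of $G_\infty$ \cite{MZ42}. These two connected groups have principal orbits of equal dimension, so they have the same orbits. Hence only finitely many congruence classes occur.
\end{proof}

Slice foliations of polar foliations are polar \cite{Ale04}. Theorem \ref{T:polar} therefore follows from Corollary \ref{C:smooth} and the next proposition, which extends \cite[Proposition 3.2]{KLR25} to all codimensions.

\begin{proposition}
There is $\nu'=\nu'(n,\kappa,\nu,r)>0$ such that every polar foliation $\fol$ on a manifold with \eqref{eq:bounds} and finite fundamental group is closed and satisfies $\vol(M/\fol)\ge\nu'$.
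\end{proposition}

\begin{proof}
By \cite{Che70,Pet87}, the injectivity radius has a uniform lower bound $\iota>0$, and only finitely many manifolds $M$ occur. So $|\pi_1(M)|$ is uniformly bounded. Polar foliations of complete simply connected manifolds are closed \cite[Theorem 1.2]{Lyt10}, and $M/\fol$ is the quotient by $\pi_1(M)$ of the leaf space of the lifted foliation. We may therefore assume that $M$ is simply connected, and also that $m=\dim(M/\fol)\ge1$.

Let $\Lambda$ be a section, and let $\mathcal W\subset\Lambda$ be the set of points on leaves of non-maximal dimension. It is a locally finite union of totally geodesic hypersurfaces \cite{Ale04}. Since $M$ is simply connected, each component of $\Lambda\setminus\mathcal W$ maps injectively and locally isometrically to $M/\fol$ \cite{AT06}. Put $R=\frac14\min\{\iota,\kappa^{-1/2}\}$ and let $B\subset\Lambda$ be a ball of radius $R$. As $\Lambda$ is totally geodesic, $B$ and $2B$ are uniformly bi-Lipschitz to Euclidean balls. It suffices to bound from below the largest volume $v$ of a component of $B\setminus\mathcal W$.

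Consider a geodesic of length $R$ in $\Lambda$ that starts on a leaf $L$ of maximal dimension. Its initial velocity extends to a local normal field along $L$ with constant projection. By \ref{S2}, the associated endpoint maps send $L$ locally into single leaves, so each intersection of the geodesic with $\mathcal W$ is a focal point of $L$. The geodesic has no conjugate points, so it contains at most $\dim(L)\le n$ focal points of $L$ (see \cite[Corollary 1.2]{Lyt09} and the proof of \cite[Proposition 3.2]{KLR25}). Integrating over all unit vectors based in $2B$, the Crofton--Santal\'o formula gives
\[R\cdot\mathcal H^{m-1}(\mathcal W\cap B)\le c(m)\cdot n\cdot\vol(2B).\]

Suppose that $v\le\vol(B)/2$, as otherwise we are done. Apply the relative isoperimetric inequality in $B$ to the components $\Omega$ of $B\setminus\mathcal W$. Almost every point of $\mathcal W$ lies on the boundary of at most two of them, so for a uniform constant $C$,
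\[\vol(B)\le v^{1/m}\sum_\Omega\vol(\Omega)^{(m-1)/m}\le C\,v^{1/m}\,\mathcal H^{m-1}(\mathcal W\cap B).\]
The two displayed estimates give a uniform positive lower bound for $v$.
\end{proof}

\end{document}
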